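# A Short Proof that Deterministic Mechanism Design Is NP-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

A coordinator who chooses an outcome for agents with private preferences must give them a reason to report those preferences honestly. Conitzer and Sandholm proved that, without side payments, designing the best deterministic rule of this kind is NP-complete, even for two agents and the social welfare objective. Their theorem covers both dominant-strategy and Bayes-Nash implementation. We prove both cases by one short reduction from INDEPENDENT-SET. The vertices of the graph serve both as types and as outcomes, the prior is uniform, and there are no auxiliary types or outcomes. The optimal expected welfare is exactly the independence number divided by the number of vertices.

## 1 Introduction

When several agents share one outcome, the best choice depends on preferences that only they know. Simply asking them may fail, because an agent can steer the choice by lying. *Automated mechanism design*, introduced by Conitzer and Sandholm [5], treats this as a computational problem: given the possible preferences and their probabilities, find the best rule under which lying does not pay.

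The main theorem of [5] is that this problem is NP-complete for deterministic rules, even with two agents and social welfare as the objective. It was proved by a reduction from INDEPENDENT-SET for dominant strategies and a separate reduction from KNAPSACK for Bayes-Nash equilibrium. The same authors later covered both cases with one reduction from MINSAT, in which only one agent has private information [6; 3, Chapter 6]. That is the simplest earlier proof we know.

These proofs use large utilities to force every good mechanism into a prescribed form, and then decode a solution from that form. The proof given here has no forcing step. A mechanism is a map from the vertices of a graph to themselves, and the fixed points of *every* truthful mechanism form an independent set. The two agents' utilities cancel in such a way that only fixed points contribute positive welfare. The proof uses no outside fact other than the NP-completeness of INDEPENDENT-SET. It borrows the single reporting agent from [6], and the use of an ordering of the vertices from work on assortment optimization [1].

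Section 2 describes the setting, and Section 3 proves the theorem. Sections 4 and 5, which the theorem does not need, treat randomized mechanisms. Section 6 compares the proof with earlier work.

## 2 The setting

We use the model of [5].

**Definition 1** *A* preference aggregation setting *has a finite outcome set $O$ and agents $1,\dots,N$. Agent $a$ has a finite type set $\Theta^a$, a prior $p_a$ on $\Theta^a$, and a utility function $u_a:\Theta^a\times O\to\mathbb{Q}$. Types are drawn independently, and each agent observes only its own.*

All functions are given as tables.¹ We write $\Theta=\Theta^1\times\dots\times\Theta^N$. For $\theta\in\Theta$, the vector $(t,\theta^{-a})$ is $\theta$ with agent $a$'s type replaced by $t$.

¹ *The paper [5] also allows correlated types, and real inputs in a model of computation that supports them. Our hard instances are a special case of both variants. The membership check carries over too, with conditional expectations in the correlated case.*

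## 3 Deterministic mechanisms

**Definition 2** *A* deterministic mechanism *is a function $f:\Theta\to O$. It is* truthful in dominant strategies *if*

$$u_a(\theta^a,f(\theta))\ \ge\ u_a(\theta^a,f(t,\theta^{-a})) \tag{1}$$

*for every agent $a$, every $\theta\in\Theta$ and every $t\in\Theta^a$. It is* truthful in Bayes-Nash equilibrium *if, for every $a$ and all $\theta^a,t\in\Theta^a$, inequality (1) holds in expectation over $\theta^{-a}$.*

These two notions of truthfulness are called *solution concepts*.

**Definition 3 (DETERMINISTIC-MECHANISM-DESIGN)** *The input is a preference aggregation setting, a solution concept, an objective $g:\Theta\times O\to\mathbb{Q}$ and a goal $G$. The question is whether some deterministic mechanism $f$ is truthful under that concept and has $\mathbb{E}[g(\theta,f(\theta))]\ge G$.*

The *social welfare* objective is $g(\theta,o)=\sum_a u_a(\theta^a,o)$. We reduce from the following NP-complete problem [7].

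**Definition 4 (INDEPENDENT-SET)** *The input is a simple undirected graph $(V,E)$ with $V=\{1,\dots,n\}$, and an integer $K$. The question is whether there are at least $K$ pairwise nonadjacent vertices.*

The next statement combines Theorems 1 and 2 of [5], and includes the strengthening from [6].

**Theorem 1** *Under either solution concept, DETERMINISTIC-MECHANISM-DESIGN with two agents and the social welfare objective is NP-complete. This remains true when agent 1's prior is uniform and agent 2 has only one type.*

**Proof:** The problem is in NP, for any objective: guess the $|\Theta^1||\Theta^2|$ values of $f$, and check the polynomially many inequalities in Definitions 2 and 3.

Given an INDEPENDENT-SET instance, let $O=\Theta^1=V$, with the uniform prior, and let $G=K/n$. Agent 2 has one type, which we omit from the notation. A mechanism is then a map $f:V\to V$, and both solution concepts say the same thing: $u_1(i,f(i))\ge u_1(i,f(k))$ for all $i,k\in V$. When agent 1 has type $i$ and the outcome is $j$, the utilities are as follows.

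| | $u_1(i,j)$ | $u_2(j)$ | welfare |
|---|:---:|:---:|:---:|
| $j=i$ | $2j+1$ | $-2j$ | $1$ |
| $j$ adjacent to $i$ | $2j$ | $-2j$ | $0$ |
| otherwise | $0$ | $-2j$ | $-2j$ |

Suppose the graph has an independent set of size at least $K$, and extend it to a maximal independent set $S$. Let $f(i)$ be type $i$'s favorite outcome in $S$. This is truthful, since every report leads to an outcome in $S$. If $i\in S$, then $S$ contains no neighbor of $i$, so $f(i)=i$ and the welfare is $1$. If $i\notin S$, then $S$ contains a neighbor of $i$ by maximality, so $f(i)$ is a neighbor and the welfare is $0$. The expected welfare is $|S|/n\ge G$.

Conversely, suppose a truthful $f$ reaches the goal, and let $S=\{i: f(i)=i\}$. Types in $S$ yield welfare $1$ and all others yield at most $0$, so $|S|\ge K$. If two members $i<j$ of $S$ were adjacent, type $i$ would get $2j>2i+1$ by reporting $j$, contradicting truthfulness. Hence $S$ is independent. ∎

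The negative utilities are only a convenience. Adding $2n$ to both $u_2$ and $G$ gives an equivalent instance with all utilities in $\{0,\dots,2n+1\}$. All numerators and denominators in the instance are polynomially bounded, so the problem is strongly NP-complete.

The proof also shows that the optimal expected welfare of the tabulated instance is exactly $\alpha/n$, where $\alpha$ is the size of a largest independent set. This gives a hardness result for approximation.

**Corollary 1** *Fix $\varepsilon>0$ and either solution concept. Unless P = NP, no polynomial-time algorithm finds a truthful deterministic mechanism within a factor $|O|^{1-\varepsilon}$ of the optimal expected welfare on all two-agent instances whose optimum is positive.*

**Proof:** On our instances, the fixed points of such a mechanism would form an independent set of size at least $\alpha/n^{1-\varepsilon}$. Zuckerman [10] proved that approximating the maximum clique, and hence the maximum independent set, within $n^{1-\varepsilon}$ is NP-hard. ∎

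Unlike Theorem 1, the corollary does need negative utilities. With two agents and nonnegative utilities, always granting one agent its favorite outcome is truthful, and for the better choice of agent this earns at least half the optimum.

## 4 Randomized mechanisms

For completeness we include the positive result of [5]. Its proof was already short, and the argument below is theirs.

**Definition 5** *A* randomized mechanism *assigns to each $\theta\in\Theta$ a probability distribution $x(\theta,\cdot)$ on $O$. RANDOMIZED-MECHANISM-DESIGN is obtained from Definitions 2 and 3 by averaging the utilities and the objective over these distributions.*

**Theorem 2** *For any fixed number of agents and either solution concept, RANDOMIZED-MECHANISM-DESIGN can be solved in polynomial time.*

**Proof:** Take the $|\Theta||O|$ numbers $x(\theta,o)\ge0$ as variables, subject to $\sum_o x(\theta,o)=1$ for each $\theta$. Inequality (1) becomes

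$$\sum_o \big[x(\theta,o)-x((t,\theta^{-a}),o)\big]\,u_a(\theta^a,o)\ \ge\ 0 .$$

This is linear in $x$, as are its expectation over $\theta^{-a}$ and the expected objective. We obtain a linear program of polynomial size, and linear programs can be solved in polynomial time [8]. ∎

## 5 Gaining welfare through randomization

Conitzer and Sandholm [5] also give an example in which randomization strictly raises welfare. The construction of Section 3 supplies another.

Take $n=3$ and the single edge $\{2,3\}$, so that the deterministic optimum is $2/3$. Types 1, 2 and 3 value the three outcomes at $(3,0,0)$, $(0,5,6)$ and $(0,4,7)$ respectively. On report 1 choose outcome 1, and on report 2 choose outcome 2. On report 3, choose outcome 3 with probability $5/6$ and outcome 1 otherwise.

The expected utilities of the three reports are $(3,0,1/2)$ for type 1, $(0,5,5)$ for type 2, and $(0,4,35/6)$ for type 3. No type gains by lying. The expected welfare is

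$$\tfrac13\left(1+1+\tfrac56-\tfrac26\right)=\tfrac56>\tfrac23 .$$

## 6 Related research

For a graph with $n$ vertices and $m$ edges, the dominant-strategy reduction in [5] has $n$ types for each agent, $n^2+n+2m$ outcomes, and nine rules defining the utilities. It counts payoffs of $\pm5n^2$ to determine what a successful mechanism does on the edges. The Bayes-Nash reduction in [5] is a different construction with its own forcing estimate. Since it starts from KNAPSACK, it gives only weak NP-hardness.

The closest proof of the same theorem is the MINSAT reduction in [6; 3, Chapter 6]. The observation that one reporting agent suffices, so that the two solution concepts can be handled together, belongs to that work. Its construction has types for variables and for clauses, outcomes for literals and for clauses, and an extra outcome valued by the second agent. A utility that grows with the number of clauses forces each variable type to receive one of its own literals. A truth assignment is then read off, and the clause types are analyzed. Our construction has one kind of type and one kind of outcome, and its converse direction consists of a count of fixed points and the inequality $2j>2i+1$.

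The closest construction arose in a different problem. Aouad, Farias, Levi and Segev [1] reduce independent set to assortment optimization under ranking preferences. They order the vertices and create a product and a customer type for each. Each customer ranks the neighbors on one side of the order above its own product, and prices and probabilities are scaled geometrically.² We use the same ordering idea. Encoding vertices as types and edges as incentive conflicts also occurs in hardness proofs for dynamic auctions [9] and Bayesian contracts [2]. Obtaining truthfulness by letting an agent choose from a menu is standard.

In those three reductions the objective is a seller's or principal's payoff. Social welfare is more constrained, because it must contain the same utility that drives the agent's report. What we add is the table in Section 3. The term $2j$ makes agent 1 prefer higher-numbered neighbors to its own vertex, and agent 2's utility removes that term from the objective without depending on agent 1's type.

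² *The internal details of the constructions in [1] and [3, 6] are described from memory. None of our proofs depends on them.*

## 7 Conclusions and future research

The hardness of deterministic mechanism design without payments follows from a three-row utility table. Truthfulness makes the fixed points of a mechanism independent, and optimal welfare counts them. This settles both solution concepts at once, with small integer utilities and a uniform prior.

The reduction does not determine how well welfare can be approximated when utilities are nonnegative. Nor does it address settings with payments. There, Conitzer [4] asks whether one can efficiently compute a welfare-optimal deterministic mechanism that is strategy-proof, individually rational and strongly budget balanced. It would be interesting to know whether an equally direct encoding answers that question.

## References

[1] A. Aouad, V. Farias, R. Levi and D. Segev. The approximability of assortment optimization under ranking preferences. *Operations Research* 66(6):1661–1669, 2018.

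[2] M. Castiglioni, A. Marchesi and N. Gatti. Bayesian agency: Linear versus tractable contracts. arXiv:2106.00319, 2021.

[3] V. Conitzer. *Computational Aspects of Preference Aggregation.* PhD thesis, Carnegie Mellon University, CMU-CS-06-145, 2006.

[4] V. Conitzer. Open problem: Computing the optimal deterministic budget-balanced mechanism. arXiv:2610.08795, 2026.

[5] V. Conitzer and T. Sandholm. Complexity of mechanism design. In *Proceedings of UAI*, 2002. arXiv:1408.1486.

[6] V. Conitzer and T. Sandholm. Automated mechanism design: Complexity results stemming from the single-agent setting. In *Proceedings of the International Conference on Electronic Commerce*, 2003.

[7] M. R. Garey and D. S. Johnson. *Computers and Intractability.* W. H. Freeman, 1979.

[8] L. G. Khachiyan. A polynomial algorithm in linear programming. *Soviet Mathematics Doklady* 20:191–194, 1979.

[9] C. Papadimitriou, G. Pierrakos, C.-A. Psomas and A. Rubinstein. On the complexity of dynamic mechanism design. arXiv:1407.5373, 2014.

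[10] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing* 3:103–128, 2007.
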